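\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\def\bfR{\mathbf R}
\def\bfQ{\mathbf Q}
\def\bfZ{\mathbf Z}
\def\bfN{\mathbf N}
\def\bfF{\mathbf F}
\def\calA{\mathcal A}
\def\calK{\mathcal K}
\def\calO{\mathcal O}
\def\calS{\mathcal S}
\def\calX{\mathcal X}
\def\veps{\varepsilon}
\def\ol{\overline}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Maxima of pluricanonical forms]{Maxima of pluricanonical forms on Berkovich spaces in positive residue characteristic}
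\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Berkovich analytic spaces, K\"ahler seminorms, skeletons, Wronskians, log discrepancies.}

\begin{abstract}
Let $\phi$ be a non-zero pluricanonical form on a compact quasi-smooth strictly analytic space over an algebraically closed field of residue characteristic $p>0$. We prove that the K\"ahler seminorm of $\phi$ attains its maximum at a divisorial point, that divisorial points are dense in the maximality locus, and that any tropicalization of this locus is also the tropicalization of a compact PL subspace contained in it. The dimension and $p$ are arbitrary, mixed characteristic is allowed, and no semistable model is assumed to exist. We deduce that integral pluricanonical forms constitute a lattice, and that jumping numbers in characteristic $p$ are rational and computed by divisors.
\end{abstract}

\maketitle

\section{Introduction}

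\subsection{Motivation}
A pluricanonical form $\phi$ on a smooth non-archimedean space $X$ singles out the set of points where it is largest. Kontsevich and Soibelman \cite{KS} used this set to define the skeleton of a Calabi--Yau variety, and Musta\c{t}\u{a} and Nicaise \cite{MN} studied it over discretely valued fields. Temkin \cite{Tem} gave an intrinsic definition over any ground field by constructing the K\"ahler seminorm $\lVert\phi\rVert\colon X\to\bfR_{\ge0}$. In residue characteristic zero he proved that its maximality locus $M_\phi$ is a piecewise linear (PL) subspace, and he pointed out that the restriction on the characteristic seemed unavoidable with the available methods.

The obstacle is wild ramification. Temkin covers $X$ by spaces with semistable models, and a wild covering changes the seminorm by a different. Models of $X$ itself are available only in special cases, such as low dimension \cite{CP}; see also the recent report \cite{PS} on large characteristic. In general, semicontinuity shows that $M_\phi$ is compact and non-empty. It does not exclude that $M_\phi$ is a single non-Abhyankar point, or that the maximal value is irrational over $\lvert k^\times\rvert$.

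The same difficulty appears for log discrepancies. In characteristic zero, Xu \cite{Xu} and Bao, Guan, Mi, Sun, Yuan and Zhou \cite{BGM} showed that minimizing valuations are Abhyankar in great generality, using complements and $L^2$ methods, respectively. In characteristic $p$, Canton \cite{Can} developed log discrepancies on Berkovich spaces and obtained minimizers by compactness, which gives no control on their nature.

Our aim is to show, with no assumption on models, that the maximum of $\lVert\phi\rVert$ is governed by divisorial points and that $M_\phi$ is polyhedral as far as finitely many functions can detect. This falls short of the full analogue of Temkin's theorem: we do not prove that $M_\phi$ itself is a PL subspace, see Remark~\ref{openrem}.

\subsection{Methods}
We work with valuations on a function field $L$ of dimension $d$, and with $A(x)=-\log\lVert\theta\rVert_x$ for a rational top form $\theta$.

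\subsubsection{Complexity}
The complexity of an Abhyankar valuation $x$ is the least degree in which one finds $d$ functions with algebraically independent reductions. Valuations of bounded complexity can be treated by ultraproducts, so the task is to replace any valuation by one of bounded complexity without increasing $A$. We do this by moving $x$ outward, that is, so that certain functions increase in absolute value. At a point of large complexity such a move turns out to be always possible.

\subsubsection{Fibrations}
If the complexity is large, the functions of lower degree fiber the reduction of $x$, and a dimension count shows that the generic fiber belongs to a bounded family. This is analogous to the fibrations attached to small successive minima of line bundles, see \cite{AI}. The count uses convex bodies as in \cite{KK}.

\subsubsection{Wronskians}
Wronskians of high order raise degrees in a controlled way, and this property survives reduction. It yields a valuation on the fiber that points outward and has a very small log discrepancy. By induction on the dimension, a small log discrepancy in a bounded family can be made non-positive. The alternation between a local and a global statement follows the pattern of \cite{HMX}, and ultraproducts play the role of the generic limits of \cite{dFEM}. The only desingularization result we use is local uniformization of Abhyankar valuations \cite{Cut}.

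\subsection{Overview of the paper and main results}
In Section~\ref{valsec} we fix the notation and study discrepancies of valuations. Section~\ref{wrsec} deals with Wronskians, and Section~\ref{growthsec} contains three counting lemmas. Section~\ref{mainsec} is the core of the paper; its main result is the bound on complexity in Theorem~\ref{boundth}.

In Section~\ref{maxsec} we return to analytic spaces. Let $X$ be compact, quasi-smooth and strictly analytic over an algebraically closed field of residue characteristic $p$, and let $\trop\colon X\to\bfR^r$ be defined by finitely many invertible functions. Theorem~\ref{maxth} asserts that the maximum of $\lVert\phi\rVert$ along the fibers of $\trop$ is a polyhedral function, and that there is a compact PL subspace $P$ with
$$P\subseteq M_\phi\qquad\text{and}\qquad\trop(P)=\trop(M_\phi).$$
It follows that divisorial points are dense in $M_\phi$ (Corollary~\ref{divcor}), and that the supremum norm on a finite-dimensional space of pluricanonical forms has an orthonormal basis and is computed by finitely many divisorial points (Corollary~\ref{latticecor}). Finally, the trivially valued case of the argument shows that jumping numbers of pairs in characteristic $p$ are computed by divisors (Theorem~\ref{jumpth}).

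\section{Valuations and discrepancies}\label{valsec}
The induction will involve two kinds of ground fields. In this section we set up a language that covers both.

\subsection{Conventions}

\subsubsection{Ground fields}
A prime $p$ is fixed throughout. Valuations are written additively and have arbitrary rank unless called real. A {\em ground field} is a valued field $(K,v)$ of one of the following types:
\begin{itemize}
\item[(A)] $K$ is algebraically closed, and $v$ is a non-trivial real valuation of residue characteristic $p$.
\item[(B)] $K$ has characteristic $p$, $[K:K^p]<\infty$, and $v$ is trivial.
\end{itemize}
The residue field is denoted $\kappa$. We call $K$ {\em large} if it is of type (B), or is spherically complete with value group $\bfR$. A {\em good extension} $K'/K$ is any extension with $K'$ large of type (A) in the first case, and any regular extension having the same $p$-basis in the second case.

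\subsubsection{Function fields}
Let $L/K$ be finitely generated of transcendence degree $d$. Valuations on $L$ always extend $v$. Differentials are taken over $K$ in type (A) and over $\bfF_p$ in type (B), and $n=\dim_L\Omega_L$. We fix $0\ne\theta\in\Omega^n_L$. For a tuple $h=(h_1,\dots,h_n)$ we write $dh$ and $\dlog h$ for the wedge products of the $dh_j$ and the $dh_j/h_j$. If $dh\neq0$, then $h$ is a {\em differential basis}. It defines Hasse derivatives $\partial_h^{(\alpha)}$, and we set $\nabla_\alpha=h^\alpha\partial^{(\alpha)}_h$. Thus
$$\tau(f)=\sum_{\alpha\in\bfN^n}\nabla_\alpha(f)u^\alpha$$
is the Taylor homomorphism $L\to L[[u]]$ with $\tau(h_j)=h_j(1+u_j)$. For a good extension $K'/K$, the ring $L\otimes_KK'$ is a domain, and $h$ is a differential basis of its fraction field $LK'$.

\subsubsection{Reduction}
Fix a homomorphic section of $v\colon K^\times\to v(K^\times)$. For a valuation $x$ on $L$, take the graded ring $\gr_xL$ and set the classes of the section equal to $1$. The fraction field of the result is the {\em reduction field} $\calK_x$. Each $f\in L^\times$ has a reduction $\ol f\in\calK_x^\times$. For a $K$-subspace $V\subseteq L$, let $\ol V$ be the $\kappa$-span of the reductions of its elements. If $K$ is large, $x$ is real and $\dim V<\infty$, then $V$ has an orthogonal basis, so $\dim_\kappa\ol V=\dim_KV$.

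\subsubsection{Abhyankar valuations}\label{abhsec}
A tuple $t$ is {\em monomial} for $x$ if $\ol t$ is algebraically independent over $\kappa$, that is, if $x$ is a generalized Gauss valuation on $K[t]$. We call $x$ {\em Abhyankar} if it has a monomial tuple $t$ of length $d$. In this case the stability theorem \cite{Kuh} states that the extensions $x_i$ of $x|_{K(t)}$ to $L$ satisfy
\begin{equation}\label{stabeq}
\sum_i\,[\calK_{x_i}:\kappa(\ol t)]=[L:K(t)].
\end{equation}
In particular, $\calK_x/\kappa$ is finitely generated, and there is an $n$-tuple $h$ whose reduction is a $p$-basis of $\calK_x$. We call such a tuple {\em adapted} to $x$.

By the Abhyankar inequality, the restriction of an Abhyankar valuation to an intermediate field is Abhyankar. In type (B), the same holds for restriction from $LK'/K'$ to $L/K$, since a monomial tuple involves only a finitely generated part of $K'$.

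\subsection{The discrepancy}

\subsubsection{The definition}\label{discsec}
For a real valuation $x$ we set
$$A(x)=A_x(\theta)=\sup_h\,x\!\left(\frac{\theta}{\dlog h}\right),$$
where $h$ runs over differential bases. Then $\exp(-A(x))$ is the K\"ahler seminorm of $\theta$. Clearly, $A$ does not increase under restriction from $LK'$ to $L$, and
$$A_x(\theta)=x(\theta/\dlog h)+A_x(\dlog h).$$
By Cramer's rule, the derivations $h_j\partial/\partial h_j$ decrease $x$ by at most $A_x(\dlog h)$. Conversely, if they do not decrease $x$, then $A_x(\dlog h)=0$.

The latter holds when $x$ is Abhyankar and $h$ is adapted. In type (B), this is because the monomials $h^\alpha$ with $0\le\alpha_j<p$ form an orthogonal basis of $L$ over $L^p$. In type (A), the extension $L/K(h)$ is tame at $x$ by \eqref{stabeq}, and one applies \cite[\S8.1]{Tem}. Writing $\theta=f\dlog h$, we define the {\em reduction} $\ol\theta=\ol f\dlog\ol h$. This is a top form on $\calK_x$, and it is independent of the adapted tuple by the chain rule.

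\begin{lem}\label{taylorlem}
Let $x$ be a real valuation and $h$ a differential basis with $\veps=A_x(\dlog h)<\infty$. Then $x(\nabla_\alpha f)\ge x(f)-2\lvert\alpha\rvert\veps$ for all $f$ and $\alpha$.
\end{lem}
\begin{proof}
Let $\calO$ be the valuation ring and work in $L[u]/(u)^{N+1}$. Set $\eta_f=\tau(f)/f-1$, so that $\eta_{h_j}=u_j$, and let $I$ be the $\calO$-span of the non-empty products of the $\eta_f$. The map $f\mapsto\eta_f$ is a log derivation of $\calO$ with values in $I/I^2$, so it factors through the module $\Omega^{\log}_\calO$ of log differentials. Since the base of the differentials is algebraically closed or is $\bfF_p$, this module is almost torsion free by \cite[\S5.5]{Tem}, which rests on \cite[Chapter~6]{GR}.

Choose $\pi\in\calO$ with $x(\pi)>\veps$ if the value group is dense, and with $x(\pi)=\veps$ otherwise. We have $df/f=\sum c_j\,dh_j/h_j$ with $x(c_j)\ge-\veps$, and after multiplication by $\pi$ this relation holds in $\Omega^{\log}_\calO$. Hence $\pi\eta_f\in\sum_j\calO u_j+I^2$. By induction on $\lvert\alpha\rvert$, the coefficient of $u^\alpha$ in any element of $I$ has value at least $-(2\lvert\alpha\rvert-1)x(\pi)$. Now let $x(\pi)$ tend to $\veps$.
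\end{proof}

\subsection{Specialization}
Next we turn valuations of higher rank into families of real ones.

\begin{lem}\label{speclem}
Let $\nu$ be an Abhyankar valuation on $L$ with values in an ordered $\bfQ$-vector space $\Gamma$, and let $S\subset L^\times$ be finite. There is a finite set $\Pi\subset\Gamma_{>0}$ with the following property. For any linear map $\ell\colon\Gamma\to\bfR$ that is the identity on $v(K^\times)$ and positive on $\Pi$, there exist a real valuation $x$ with $x=\ell\circ\nu$ on $S$, and a $\kappa$-isomorphism $\calK_\nu\simeq\calK_x$ matching the reductions of $S$.
\end{lem}
\begin{proof}
Let $t$ be a monomial $d$-tuple and let $\nu_i$ be the extensions of $\nu|_{K(t)}$. Enlarge $S$ so that it contains $t$, distinguishes the $\nu_i$, and has reductions generating each $\calK_{\nu_i}$. The relations between these reductions are generated by finitely many homogeneous ones. Each of them lifts to a $K$-linear combination $g$ of monomials in $S$ whose terms have the same value $\gamma$ and such that $\nu_i(g)>\gamma$. Let $S'$ consist of $S$ and those $g$ that are non-zero.

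Fix $i$. For $f\in S'$, some element $f^j/(ct^\alpha)$ with $j>0$ and $c\in K^\times$ is a unit for $\nu_i$. Consider the statement that a given valuation on $K(t)$ has an extension to $L$ for which all these elements are units. By quantifier elimination for algebraically closed valued fields, it is a Boolean combination of inequalities between values of finitely many polynomials in $t$. It is true for $\nu|_{K(t)}$. So, for a suitable $\Pi$, it is true for the Gauss valuation with values $\ell(\nu(t))$. We obtain extensions $x_i$ of this Gauss valuation with $x_i=\ell\circ\nu_i$ on $S'$.

Enlarging $\Pi$, we may assume that the $x_i$ are distinct and that the inequalities $\nu_i(g)>\gamma$ are preserved. Then the $x_i$-reductions of $S$ satisfy all relations of the $\nu_i$-reductions. Both generate fields of transcendence degree $d$, so we get embeddings $\calK_{\nu_i}\hookrightarrow\calK_{x_i}$. They are isomorphisms by \eqref{stabeq}.
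\end{proof}

\begin{cor}\label{movecor}
Assume that $K$ is large. Let $x$ be a real Abhyankar valuation on $L$, let $w$ be a real Abhyankar valuation on $\calK_x/\kappa$, and let $S\subset L^\times$ be finite. For any small $\sigma>0$ there is a real Abhyankar valuation $x_\sigma$ with
$$x_\sigma(f)=x(f)+\sigma w(\ol f)\quad(f\in S),\qquad A(x_\sigma)\le A(x)+\sigma A_w(\ol\theta).$$
A tuple from $S$ whose reduction is monomial for $w$ is monomial for $x_\sigma$.
\end{cor}
\begin{proof}
The valuation $\nu(f)=(x(f),w(\ol f))$ takes values in the lexicographic $\bfR^2$. It is composed of two Abhyankar valuations, hence is Abhyankar. Choose $h$ adapted to $\nu$. Then $h$ is also adapted to $x$, because a $p$-dependence of the $\ol h_j$ would pass to their $w$-leading terms. Write $\theta=f\dlog h$. We have $x(f)=A(x)$ and $w(\ol f)\le A_w(\ol\theta)$. Add $f$ and $h$ to $S$, and apply Lemma~\ref{speclem} with $\ell(a,b)=a+\sigma b$. The tuple $h$ is adapted to $x_\sigma$, so $A(x_\sigma)=x_\sigma(f)$. The last claim holds because such a tuple is monomial for $\nu$.
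\end{proof}

\section{Wronskians}\label{wrsec}
In this section we use Wronskians to produce valuations of controlled discrepancy.

\subsection{The drift of a filtration}

\subsubsection{Wronskians and Jacobians}
For $N\ge1$ set $R=\binom{N+n}{n}$ and $W=\binom{N+n}{n+1}$. Then $NR=(n+1)W$, and $\sum_{\lvert\alpha\rvert\le N}\alpha_j=W$ for each $j$. The {\em Wronskian of order $N$} is
$$\Wr(g_1,\dots,g_R)=\left(\frac{dh}{\theta}\right)^{W}\det\left(\partial_h^{(\alpha)}g_i\right)_{\lvert\alpha\rvert\le N}=\left(\frac{\dlog h}{\theta}\right)^{W}\det\left(\nabla_\alpha g_i\right).$$
A change of differential basis acts on $N$-jets by a block triangular matrix whose determinant is the $W$-th power of the Jacobian, so $\Wr$ is independent of $h$. Similarly, $\Wr(cg_1,\dots,cg_R)=c^R\Wr(g_1,\dots,g_R)$ for $c\in L$. The Wronskian of order one is
$$J(u_0,\dots,u_n)=u_0\cdots u_n\,\frac{\dlog(u_1/u_0,\dots,u_n/u_0)}{\theta}.$$
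If $J(u)\ne0$, then computing in the basis $h_j=u_j/u_0$ gives
\begin{equation}\label{powereq}
\Wr\left(u^\beta:\beta\in\bfN^{n+1},\ \lvert\beta\rvert=N\right)=\pm J(u)^W.
\end{equation}

\subsubsection{Filtrations}
A {\em filtration} is an increasing sequence of $K$-subspaces $V_m\subseteq L$, $m\ge0$, with $1\in V_0$ and $V_mV_{m'}\subseteq V_{m+m'}$. Its union is denoted $V$. We say that it has {\em drift $a$} if for all $N$
$$\Wr(V_{m_1},\dots,V_{m_R})\subseteq V_{m_1+\dots+m_R+aW}.$$

\begin{lem}\label{driftlem}
Assume that $V_\bullet$ has drift $a$.

(i) If a field $E$ is generated over $K$ by a subset of $V_\mu$, then $EV_\bullet$ has drift $a+(n+1)\mu$.

(ii) If $0\ne c\in V_M$ and $a\le bM$ with $b\in\bfN$, then $V'_m=c^{-m}V_{2mM}$ is a filtration of drift $b+n+1$.

(iii) If $x$ is a real Abhyankar valuation, then $\ol V_\bullet$ has drift $a$ with respect to $\ol\theta$.
\end{lem}
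\begin{proof}
In each argument, $\Wr$ is an additive differential operator $T$ of order at most $N$. For a tuple $s$, the function $\beta\mapsto s^{-\beta}T(s^\beta g)$ of an integer vector $\beta$ is polynomial of degree at most $N$. Hence its values are integral combinations of those with $\beta\ge0$ and $\lvert\beta\rvert\le N$. In other words, at most $N$ factors of a monomial have to stay inside each argument, and so at most $(n+1)W$ in total. After clearing a common denominator this gives (i).

For (ii), the same observation shows that $\Wr(V'_{m_1},\dots,V'_{m_R})$ lies in the sum of the spaces $c^{-j}V_{(2j+bW)M}$ with $j\le\sum m_i+(n+1)W$. Each of them is contained in $V'_{j+bW}$.

For (iii), take $h$ adapted. By Lemma~\ref{taylorlem}, the $\nabla_\alpha$ do not decrease $x$, so $\tau$ induces a homomorphism $\calK_x\to\calK_x[[u]]$. This is the Taylor homomorphism of the $p$-basis $\ol h$. Thus $\Wr(\ol g_1,\dots,\ol g_R)$ is either zero or the reduction of $\Wr(g_1,\dots,g_R)$.
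\end{proof}

\subsubsection{Charts}
A {\em chart} is a finite tuple $z$ of non-zero generators of $L/K$ such that the differentials of $\calA=K[z]$ are freely generated by $dz_1,\dots,dz_n$, and both $\theta/(dz_1\wedge\dots\wedge dz_n)$ and its inverse occur in $z$. Any finite subset of $L^\times$ is contained in a chart. By $U_m\subset\calA$ we denote the space of polynomials in $z$ of degree at most $m$.

\begin{lem}\label{degreelem}
There is $b$ such that the Hasse derivatives of $z_1,\dots,z_n$ satisfy $\partial^{(\alpha)}U_m\subseteq U_{m+2b\lvert\alpha\rvert}$. In particular, $U_\bullet$ has finite drift.
\end{lem}
\begin{proof}
Let $y$ consist of $z$ and, in type (B), a $p$-basis of $K$. Set $\Delta y_k=\sum_{\alpha\ne0}\partial^{(\alpha)}(y_k)u^\alpha$. The Taylor series of an element of $U_m$ is a power series in $\Delta y$ with coefficients in $U_m$. Expand the defining equations of $\calA$ in this way. Since $dz_1,\dots,dz_n$ generate $\Omega_\calA$, we can solve for the linear terms and obtain
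$$\Delta y_k=\sum_ja_{kj}u_j+Q_k(\Delta y).$$
Here $Q_k$ has order at least two, and its coefficients and the $a_{kj}$ lie in some $U_b$. By induction, the coefficient of $u^\alpha$ in $\Delta y_k$ lies in $U_{b(2\lvert\alpha\rvert-1)}$.
\end{proof}

\subsection{Seminorms}

\subsubsection{The Jacobian inequality}
All seminorms are non-archimedean and submultiplicative. For a seminorm $\sigma$ on a subring of $L$ stable under $J$, consider the condition
\begin{equation}\tag{$J_a$}
\sigma(J(u))\le e^a\sigma(u_0)\cdots\sigma(u_n)\quad\text{for all }u.
\end{equation}
For $\sigma=e^{-x}$ on a ring with fraction field $L$, it says exactly that $A(x)\le a$.

\begin{lem}\label{kernellem}
A multiplicative seminorm on the ring $\calA$ of a chart that satisfies $(J_a)$ has zero kernel.
\end{lem}
\begin{proof}
If the kernel $\mathfrak p$ is non-zero, the differentials of its residue field have dimension less than $n$. Hence $\partial g/\partial z_j\notin\mathfrak p$ for some $g\in\mathfrak p$ and $j\le n$. Then $(J_a)$ fails for the tuple $(1,z_1,\dots,z_n)$ with $z_j$ replaced by $g$.
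\end{proof}

The next lemma is the reason for considering Wronskians of all orders. We use the smoothing procedures of \cite[\S1.3.2]{BGR}: for a power-multiplicative $\sigma$ with $\sigma(f)\neq0$, set $\sigma_f(g)=\lim_k\sigma(gf^k)/\sigma(f)^k$.

\begin{lem}\label{shilovlem}
Let $B\subseteq L$ be a subring stable under Wronskians. Let $\lVert\ \rVert$ be a seminorm on $B$ such that $\lVert\Wr(g)\rVert\le e^{aW}\prod_i\lVert g_i\rVert$ for all orders. Let $\rho$ be the spectral seminorm and assume that $\rho(f)\ne0$. Then,

(i) $\rho_f$ satisfies $(J_a)$.

(ii) There is a multiplicative seminorm $\sigma\le\rho$ that satisfies $(J_a)$ and has $\sigma(f)=\rho(f)$.
\end{lem}
\begin{proof}
Choose $r_j>\rho(u_j)$ and $c$ such that $\lVert u_j^k\rVert\le cr_j^k$ for all $k$. By \eqref{powereq},
$$\rho(J(u))^W\le c^{(n+1)R}\left(e^ar_0\cdots r_n\right)^W.$$
Since $R/W\to0$ as $N\to\infty$, the seminorm $\rho$ satisfies $(J_a)$. The identity $J(f^ku)=f^{k(n+1)}J(u)$ shows that $(J_a)$ is preserved by $\sigma\mapsto\sigma_f$, and (i) follows.

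Consider the power-multiplicative seminorms $\sigma\le\rho_f$ with $\sigma(1)=1$ that satisfy $(J_a)$ and $\sigma(fg)=\rho(f)\sigma(g)$ for all $g$. By Zorn's lemma there is a minimal one. Minimality forces $\sigma_g=\sigma$ whenever $\sigma(g)\ne0$, so $\sigma$ is multiplicative.
\end{proof}

\subsubsection{Approximation}
As a first application, we approximate arbitrary valuations by Abhyankar ones, with a small loss in the discrepancy.

\begin{prop}\label{approxprop}
Let $x$ be a real valuation with $A(x)<a$ and let $S\subset L^\times$ be finite. There exist a good extension $K'/K$ and a real Abhyankar valuation $x'$ on $LK'/K'$ such that $A(x')<a$ and $x'=x$ on $S$.
\end{prop}
\begin{proof}
Take a small $\veps>0$ and choose $h$ with $A_x(\dlog h)\le\veps$.

{\em Type} (A). Let $K'$ be a large field containing $(L,x)$. By Lemma~\ref{taylorlem}, the $K'$-linear extension of $\tau$ maps $L\otimes_KK'$ to series converging on the polydisc $v(u_j)\ge3\veps$. Let $x'$ be induced by the Gauss valuation of this polydisc. It agrees with $x$ on $L$. The $d$ functions $u_j$ come from $L\otimes_KK'$, so $x'$ has zero kernel, it is Abhyankar, and $u$ is adapted to it. Hence $A(x')=x(\theta/\dlog h)+3n\veps<a$.

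{\em Type} (B). We take $K'=K$. Choose a chart that starts with $h$, contains $S^{\pm1}$ and $h^{-1}$, and satisfies $\calA=\bigoplus\calA^ph^\alpha$, where $0\le\alpha_j<p$. Then there is $b$ such that any $f\in U_m$ can be written as $\sum f_\alpha^ph^\alpha$ with $f_\alpha$ of degree at most $m/p+b$. Each term is obtained from $f$ by applying a polynomial of degree less than $np$ in the $h_j\partial/\partial h_j$, with coefficients in $\bfF_p$. So each term has value at least $x(f)-np\veps$.

For a large $M$, let $\lVert\ \rVert$ be the maximal seminorm on $\calA$ that is bounded by $\lvert\ \rvert_x=e^{-x}$ on $U_M$. Let $\psi(m)$ be the supremum of $\log(\lVert f\rVert/\lvert f\rvert_x)$ over $f\ne0$ of degree at most $m$. Then $\psi(m)=0$ for $m\le M$, and $\psi(m)\le p\psi(m/p+b)+np\veps$. Iterating, we get $\psi(m)\le2np^2\veps m/M$.

Together with Lemmas \ref{taylorlem} and \ref{degreelem}, this shows that $\lVert\nabla_\alpha f\rVert\le e^{c\veps\lvert\alpha\rvert}\lVert f\rVert$ for $f\in U_M$, where $c=4np^2+2$. Since $\tau$ is a homomorphism, the same holds for all $f\in\calA$. So Lemma~\ref{shilovlem} applies to the form $\dlog h$ with the constant $nc\veps$.

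The spectral seminorm $\rho$ is the supremum over an affinoid domain in $(\Spec\calA)^{\rm an}$. Its Shilov boundary is a finite set of Abhyankar valuations, each of which equals $\rho_f$ for a function $f$ that peaks there, see \cite[\S2.4]{Ber} and \cite[\S4]{Poi}. Let $x'$ be one of them. It agrees with $x$ on $S$ and on $\theta/\dlog h$, and $A_{x'}(\dlog h)\le nc\veps$. Hence $A(x')<a$.
\end{proof}

\section{Growth of linear systems}\label{growthsec}
The results of this section involve no differential forms.

\subsection{Algebraic relations}

\begin{lem}\label{rellem}
Let $V_\bullet$ be a filtration with $\dim V_m\le Cm^d$ for $m\ge1$, and let $t_1,\dots,t_d\in V_D$ be algebraically independent. Then any $f\in V_m$ satisfies a non-trivial relation $\sum_kP_k(t)f^k=0$ with $\deg P_k\le cm$, where $c$ depends only on $C$, $D$ and $d$.
\end{lem}
\begin{proof}
Take an integer $c>Cd!(1+D)^d$. The monomials $f^kt^\beta$ with $k<c$ and $\lvert\beta\rvert\le cm$ lie in $V_{cm(1+D)}$. There are at least $c(cm)^d/d!$ of them, which exceeds the dimension of this space.
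\end{proof}

We will use such a relation as follows: for $f\neq0$ and any valuation $w$, there are $k<l$ with
\begin{equation}\label{slopeeq}
w(f)=\frac{w(P_k(t))-w(P_l(t))}{l-k}.
\end{equation}

\subsection{Powers of a subspace}

\subsubsection{A lattice valuation}\label{latsec}
Let $U\ni1$ be a finite-dimensional $\kappa$-subspace of a field, and let $t_1,\dots,t_r\in U$ be a transcendence basis of $\kappa(U)$. Extend the lexicographic valuation of $\kappa(t)$ to a valuation $\nu$ of $\kappa(U)$. Its value group is a lattice $\Gamma\subset\bfR^r$, and its residue field has a finite degree $f$ over $\kappa$. We write $\nu(U)$ for $\nu(U\setminus\{0\})$, and $U^j$ for the span of the $j$-fold products.

\begin{lem}\label{powerlem}
In this notation, $\dim U^{3j+1}\ge\binom{j+r}{r}\dim U$.
\end{lem}
\begin{proof}
Choose $u_0,\dots,u_r\in U$ whose values span a simplex of maximal volume. In the affine coordinates of this simplex, $\nu(U)\subset[-1,1]^r$. So the subspaces $u^{3\beta}U$ with $\beta\in\bfN^{r+1}$ and $\lvert\beta\rvert=j$ have disjoint sets of values, and their sum is direct.
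\end{proof}

\begin{lem}\label{vollem}
Assume that a subspace $U'$ satisfies $t^\beta U'\subseteq U$ for all $\beta\in\{0,1\}^r$. Then $\liminf_j j^{-r}\dim U^j\ge\dim U'$.
\end{lem}
\begin{proof}
Let $\Delta$ be the convex hull of $\nu(U)$, and normalize the volume so that $\Gamma$ has covolume one. The parallelepiped spanned by the $\nu(t_k)$ contains a fundamental domain of $\Gamma$, and $\Delta$ contains its translates by $\nu(U')$. Hence $f\vol(\Delta)\ge f\cdot\#\nu(U')\ge\dim U'$.

Choose a finitely generated graded subalgebra $B$ of $\bigoplus_j\gr_\nu(U^j)$ that contains $\gr_\nu(U)$ and has the same fraction field. In degree $j$, the normalization of $B$ contains an $f$-dimensional piece for each point of $j\Delta\cap\Gamma$. The normalization is finite over $B$, so multiplication by a non-zero homogeneous element of the conductor embeds it in $B$. Thus $\liminf_jj^{-r}\dim B_j\ge f\vol(\Delta)$.
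\end{proof}

\section{Points of bounded complexity}\label{mainsec}
We are now in a position to bound the complexity. Ultraproducts are taken along a fixed non-principal ultrafilter.

\subsection{Frames}

\subsubsection{The definition}
A {\em frame of size $C$} consists of $L/K$, a form $\theta$, a chart $z$ and a filtration $V_\bullet$ such that:
\begin{itemize}
\item[(1)] $z$ has at most $C$ entries, and their ideal of relations is generated in degree at most $C$.
\item[(2)] $z\subset V_1$, $\dim V_m\le Cm^d$ for $m\ge1$, and $V_\bullet$ has drift $C$.
\end{itemize}
By Lemma~\ref{degreelem}, any chart gives a frame with $V_\bullet=U_\bullet$. The induction will also produce frames for which the algebra $V$ need not be finitely generated.

For ideals as in (1), primality and dimension are first order conditions on the coefficients of the generators, see \cite{vdDS}. Also, only finitely many functions $m\mapsto\dim U_m$ occur, because Gr\"obner bases have bounded degree.

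A good extension $K'/K$ takes a frame to a frame of the same size. For the drift in type (B), note that $K'=K\cdot K'^{p^j}$, and that Wronskians of order less than $p^j$ are linear over $K'^{p^j}$.

\subsubsection{Points}
A {\em point} of a frame is a real Abhyankar valuation $x$ on $LK'/K'$ for some good extension $K'$. When working with it we tacitly extend the frame to $K'$. Its {\em complexity} is the least $m$ such that $U_m$ contains a monomial $d$-tuple. In type (B), we call $x$ {\em non-trivial} if $x(z)\ne0$. In type (A), all points are regarded as non-trivial.

\begin{lem}\label{limitlem}
Let $x_i$ be points of one frame that have the same values on $z$, have complexity at most $D$, and satisfy $\limsup A(x_i)\le a$. Then there is a point $x$ of complexity at most $D$ with $A(x)\le a$ and $x(f)=\lim x_i(f)$ for all $f\in L^\times$, the limit being taken along the ultrafilter. A tuple in $L$ that is monomial for all $x_i$ is monomial for $x$.
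\end{lem}
\begin{proof}
Let $K^*$ be the ultraproduct of the ground fields of the $x_i$. In type (A) we take the metric one, that is, bounded sequences modulo null sequences. Then $K^*/K$ is good. The formula $x(f)=\lim x_i(f_i)$ defines a multiplicative seminorm on $\calA\otimes_KK^*$, which satisfies $(J_a)$. By Lemma~\ref{kernellem}, it is a valuation with $A(x)\le a$.

The Gauss formula for values of polynomials passes to the limit. This proves the last claim, and it also applies to monomial $d$-tuples $t^{(i)}$ of degree at most $D$. In type (A) we first rescale the entries of $t^{(i)}$ so that their largest coordinates in a fixed basis of $U_D$ are units; this makes the limits non-zero.
\end{proof}

\subsubsection{Monomial cones}
We will use the following form of local uniformization, due to Cutkosky \cite{Cut}. Consider an Abhyankar valuation of any rank on a function field over a trivially valued field, and finitely many non-zero functions. Then the valuation dominates a regular algebraic local ring in which each of these functions is a unit times a Laurent monomial in a regular system of parameters.

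\begin{lem}\label{conelem}
Given $C$ and $D$, there is a finite list of collections $(\alpha,\zeta_k,\xi_k)$ of integral linear forms on spaces $\bfR^s$ with the following property. Any point of complexity at most $D$ of a frame of type (B) and size $C$ belongs to a continuous family of points $x_\lambda$, $\lambda\in\bfR^s_{\ge0}$, that have a common monomial $d$-tuple $t\subset U_D$ and satisfy
$$A(x_\lambda)=\alpha(\lambda),\qquad x_\lambda(z_k)=\zeta_k(\lambda),\qquad x_\lambda(t_k)=\xi_k(\lambda)$$
for a collection from the list.
\end{lem}
\begin{proof}
There are countably many collections, so it suffices to show that in any sequence of frames and points $x_i$, one collection serves infinitely many terms. Let $K^*$ be the ultraproduct of the ground fields, and let $L^*=K^*(z)$ inside the ultraproduct of the function fields. The bound on $\dim U_m$ shows that $L^*/K^*$ has transcendence degree at most $d$. The ultraproduct $x^*$ of the valuations has a monomial $d$-tuple $t\subset U_D$, so it is Abhyankar.

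By local uniformization, the valuation ring of $x^*$ contains a finitely generated $K^*$-algebra $B$ with fraction field $L^*$ and elements $y_1,\dots,y_n$ as follows. The $dy_j$ generate $\Omega_B$. The elements $y_1,\dots,y_s$ have positive value, and the other $y_j$ are units. Finally, $z_k$, $t_k$ and $\theta/\dlog y$ are units times Laurent monomials in $y_1,\dots,y_s$. All this amounts to finitely many identities and inequalities, so it holds for almost all $i$ with the same exponents.

Fix such an $i$ and let $\mathfrak q\subset B_i$ be the center of $x_i$. Since $\Omega_{B_i}$ is free on the $dy_j$, the ring $(B_i)_\mathfrak q$ is regular and $y_1,\dots,y_s$ is part of a regular system of parameters. The $d$ algebraically independent elements $\ol t_k$ lie in the field generated by $\ol y_1,\dots,\ol y_s$ over the residue field of $\mathfrak q$. So $\mathfrak q$ has height $s$, and these $\ol y_j$ are algebraically independent over its residue field. This means that $x_i$ is a monomial valuation in $y_1,\dots,y_s$.

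Let $x_\lambda$ be the monomial valuation with weights $\lambda$. The tuple $t$ is monomial for it when all weights are positive, and then in general by continuity. The derivations $y_j\partial/\partial y_j$ preserve monomial ideals, so $A_{x_\lambda}(\dlog y)=0$. The linear forms are now read off from the exponents.
\end{proof}

\subsection{Three statements}\label{threesec}
The following theorem and two propositions will be proved by a simultaneous induction.

\begin{theor}\label{boundth}
For any $C$ there is $D$ with the following property. Let $x$ be a non-trivial point of a frame of size $C$, and let $g\in V$ have transcendental reduction over $\kappa$. Then there is a point $x'$ of complexity at most $D$ such that
$$x'(z)=x(z),\qquad A(x')\le A(x),\qquad x'(g)\le x(g).$$
\end{theor}

Note that such a $g$ exists whenever $d>0$. The next statement corrects a small positive discrepancy at a proportional cost.

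\begin{prop}\label{gapprop}
For any $C$ there is $c$ with the following property. Consider a frame of type (B) and size $C$, a real valuation $w$ on $L$, a number $a>0$ with $A(w)<a$, and $g\in V$ with $w(g)<0$. Then there are real Abhyankar valuations $w_0,w_1$ on $L$ such that $A(w_0)\le0$, $w_1(g)\le w(g)$, and
$$\lvert w_0(f)-w_1(f)\rvert\le cam\qquad\text{for all }m\ge1\text{ and }0\ne f\in V_m.$$
\end{prop}

\subsubsection{Outward subfields}
Let $x$ be a point. A subfield $E\subsetneq\calK_x$ is called {\em outward} if it contains $\kappa(\ol z)$, is algebraically closed in $\calK_x$, and has the following property: for any $g\in V$ with $\ol g\notin E$, there is a real Abhyankar valuation $w$ on $\calK_x$, trivial on $E$, such that
$$A_w(\ol\theta)\le0\qquad\text{and}\qquad w(\ol g)<0.$$

\begin{prop}\label{outprop}
For any $C$ and $\mu\ge1$ there is $D(C,\mu)$ such that any non-trivial point of a frame of size $C$ whose complexity exceeds $D(C,\mu)$ has an outward subfield containing $\ol U_\mu$.
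\end{prop}

\subsubsection{The induction scheme}
There is nothing to prove when $d=0$. We will establish three implications.
\begin{itemize}
\item[(1)] Proposition~\ref{outprop} implies Theorem~\ref{boundth} for the same type and dimension.
\item[(2)] Theorem~\ref{boundth} in type (B) implies Proposition~\ref{gapprop} in the same dimension.
\item[(3)] Proposition~\ref{outprop} in dimension $d$ follows from Proposition~\ref{gapprop} in dimensions less than $d$ for type (B), and in dimensions at most $d$ for type (A).
\end{itemize}
Thus type (B) follows by induction on $d$, and type (A) follows from type (B).

\subsection{Moving outward}
Let us prove (1).

\subsubsection{Terminal points}
Let $t=(t_1,\dots,t_j)\subset V$ be monomial for $x$. We call $x$ {\em $t$-terminal} if no outward subfield contains $\ol t$. If the $t_k$ are ratios of elements of $U_\mu$, then a non-trivial $t$-terminal point has complexity at most $D(C,\mu)$. For the empty tuple we can take $\mu=1$.

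We claim that for any non-trivial $x$ and any such $t$, there is a $t$-terminal point $x'$ for which $t$ is monomial, $x'=x$ on $z$ and $t$, and $A(x')\le A(x)$.

\subsubsection{Proof of the claim}
We use descending induction on the length of $t$. If it equals $d$, then $x$ itself is terminal. Assume the claim for length $j$, and let $t'=(t_1,\dots,t_{j-1})$ be given. Replace $K$ by the ground field of $x$, and choose $t_j\in V$ such that $t=(t',t_j)$ is monomial. Let $\calX$ be the class of points $y$ for which $t$ is monomial, $y=x$ on $z$ and $t'$, and $A(y)\le A(x)$.

Choose $y_i\in\calX$ such that $y_i(t_j)$ tends to the infimum over $\calX$. By the induction hypothesis we may assume that they are $t$-terminal, so their complexities are bounded. By Lemma~\ref{limitlem}, the infimum is finite and is attained at some $x'\in\calX$. Using the induction hypothesis again, we may assume that $x'$ is $t$-terminal.

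Suppose that an outward subfield $E$ of $\calK_{x'}$ contains the reduction of $t'$. Then $\ol t_j\notin E$, so there is $w$ trivial on $E$ with $A_w(\ol\theta)\le0$ and $w(\ol t_j)<0$. The tuple $\ol t$ is monomial for $w$. Corollary~\ref{movecor} then gives a point of $\calX$ with a smaller value on $t_j$, a contradiction. So $x'$ is $t'$-terminal, and the claim is proved.

In the last step, where $j=1$, we may choose $t_1=g$. The resulting point satisfies $x'(g)\le x(g)$ and has complexity at most $D(C,1)$. This proves (1).

\subsection{Correcting the discrepancy}
Let us prove (2). By Proposition~\ref{approxprop}, we may assume that $w$ is Abhyankar. It suffices to construct $w_0$ and $w_1$ over a good extension, because we can then restrict them to $L$, see \S\ref{abhsec} and \S\ref{discsec}.

\subsubsection{The non-trivial case}
Assume that $w(z)\neq0$. Since $w(g)\ne0$, the reduction of $g$ is transcendental. Theorem~\ref{boundth} gives a point $w_1$ of bounded complexity with $A(w_1)<a$ and $w_1(g)\le w(g)$. Write $w_1=x_\lambda$ as in Lemma~\ref{conelem}. The form $\alpha$ has integer coefficients. So, decreasing those coordinates of $\lambda$ whose coefficients are positive, we reach $\lambda'\ge0$ with $\alpha(\lambda')\le0$ and $\sum_j\lvert\lambda_j-\lambda_j'\rvert\le a$. Set $w_0=x_{\lambda'}$.

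For $f\in V_m$, apply Lemma~\ref{rellem} with the common monomial tuple $t$. By \eqref{slopeeq}, the continuous function $\lambda\mapsto x_\lambda(f)$ agrees at each point with one of finitely many linear functions, whose coefficients are at most a constant times $m$. Hence it is Lipschitz with such a constant, and the constant depends only on $C$.

\subsubsection{The remaining case}
Assume that $w(z)=0$. Take $w_1=w$ and let $w_0$ be the trivial valuation, so $A(w_0)=0$. The valuation $w$ has a center on the regular scheme $\Spec\calA$. By B\'ezout's theorem, a non-zero $P\in U_m$ has order at most $c_1m$ there, with $c_1$ depending only on $C$. So some Hasse derivative of $P$ of order at most $c_1m$ is a unit at the center. Lemma~\ref{taylorlem} for $h=(z_1,\dots,z_n)$ gives $0\le w(P)\le2c_1am$. It remains to apply Lemma~\ref{rellem} and \eqref{slopeeq} with a transcendence basis chosen from $z$. This proves (2).

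\subsection{Construction of outward subfields}
Let us prove (3). Suppose that there is a sequence of frames of size $C$ and non-trivial points $x$, with complexities tending to infinity, none of which has an outward subfield containing $\ol U_\mu$. We omit the index of the sequence. Limits and boundedness refer to the ultrafilter, and all assertions are for almost all indices. Set $\calK=\calK_x$.

\subsubsection{The subfield}
Let $m_k$ be the least $m$ such that $\kappa(\ol U_m)$ has transcendence degree at least $k$. Thus $m_0=0$ and $m_d$ is the complexity. Let $r<d$ be the largest index with $m_r/m_d\to0$, and set $m'=m_{r+1}-1$. Then $m'\to\infty$, the ratio $m_d/m'$ is bounded, and $m_r/m'\to0$.

Set $E_0=\kappa(\ol U_{m_r})$ and $E_1=\kappa(\ol U_{m'})$. Both fields have transcendence degree $r$, so they have the same algebraic closure $E$ in $\calK$. It contains $\ol U_\mu$, and we will reach a contradiction by showing that $E$ is outward. The field $E_1$ will be used for boundedness and the field $E_0$ for the drift.

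Set $d'=d-r$. In type (B), an entry of $z$ with a non-zero value has transcendental reduction. So in that case $m_1=1$, $r\ge1$ and $d'<d$.

\subsubsection{Growth over $E_1$}\label{growthstep}
Elements of $\ol V_{jm'}$ that are linearly independent over $E_1$ give independent copies of $(\ol U_{m'})^{3j+1}$ inside $\ol V_{(4j+1)m'}$. By Lemma~\ref{powerlem} and the bound $\dim U_{m'}\ge m'^d/d!$,
$$\dim_{E_1}\left(E_1\ol V_{jm'}\right)\cdot\frac{j^r}{r!}\cdot\frac{m'^d}{d!}\le C(5jm')^d.$$
Hence $\dim_{E_1}(E_1\ol V_{jm'})\le C_1j^{d'}$ for all $j\ge1$, with $C_1$ depending only on $C$.

\subsubsection{Generation of $\calK$}
Set $\Lambda=3d^2$. We claim that $G=\ol U_{\Lambda m_d}$ generates $\calK$. Otherwise some $\ol U_l$ contains an element outside $\kappa(G)$, and so $\dim U_{j\Lambda m_d+l}\ge2\dim G^j$ for all $j$. Let $\gamma=\lim_mm^{-d}\dim U_m$. Letting $j\to\infty$ and applying Lemma~\ref{vollem} to $\ol U_{(\Lambda-d)m_d}\subseteq G$, we obtain
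$$\gamma\,(\Lambda m_d)^d\ge2\dim U_{(\Lambda-d)m_d}.$$
The Hilbert function is the same for almost all indices and $m_d\to\infty$. Hence $\Lambda^d\ge2(\Lambda-d)^d$, which is false.

\subsubsection{A frame on $\calK/E_1$}
The field $E_1$ is a ground field of type (B). Choose a differential basis $u\subset G$ of $\calK$. By Lemma~\ref{driftlem}(iii), the function $du/\ol\theta=J(1,u)$ lies in $\ol V_{n\Lambda m_d+C}$. So there is a bounded multiple $M$ of $m'$ such that $\ol V_M$ contains $G$ and $du/\ol\theta$. Let $y$ be an $E_1$-basis of $E_1\ol V_M$. Its length is bounded by \S\ref{growthstep}.

Pass to the ultraproduct. The field $E_1^*(y)$ has transcendence degree $d'$ by \S\ref{growthstep}, and so $u$ is a differential basis of it. After inverting one element $c\in E_1^*[y]$, the differentials become free on the $du_j$, and $du/\ol\theta$ becomes a unit. Replacing $c$ by a power, we obtain a chart $z'$ that contains $y$ and whose entries lie in $c^{-1}E_1^*[y]$.

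The ideal of relations of $z'$ descends to prime ideals of dimension $d'$ for almost all indices, and these are the full ideals of relations. Thus $z'$ descends to charts of $\calK/E_1$ of bounded size. Multiplying $M$ by a bounded factor, we may assume that $c$ and $cz'$ lie in $E_1\ol V_M$. Set
$$V'_j=c^{-j}E_1\ol V_{2jM}\supseteq E_1\ol V_{jM}.$$
By \S\ref{growthstep} and Lemma~\ref{driftlem}, the data $(\calK/E_1,\ol\theta,z',V'_\bullet)$ form a frame of bounded size and dimension $d'$. Let $c_0$ be the constant given for this size by Proposition~\ref{gapprop}.

\subsubsection{A valuation of small discrepancy}
By Lemma~\ref{driftlem}, the filtration $E_0\ol V_\bullet$ has drift $a=C+(n+1)m_r$. Since $a/M\to0$, we can fix one index for which
$$\eta=\frac{c_0(a+1)}{M}<\frac12.$$
On the ring $B=E_0\ol V$ set $\deg f=\min\{m: f\in E_0\ol V_m\}$ and $\delta(f)=\lim_j\deg(f^j)/j$. Lemma~\ref{shilovlem} applies to the norm $e^{\deg}$ with the constant $a$, and the spectral norm is $e^\delta$. Choose $0\ne b\in B$ such that $B[1/b]$ contains a chart of $\calK/E_0$.

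Let $g\in V$ with $\ol g\notin E$, and set $\delta_\infty=\limsup_k\delta(\ol g^kb)/k$. This number is finite, and we claim that it is positive. Complete $\ol g$ to a transcendence basis of $\calK/E_1$ inside $V'$. Take a valuation for which this basis is monomial with values $(-1,0,\dots,0)$. By Lemma~\ref{rellem} and \eqref{slopeeq}, its absolute value on $B\setminus\{0\}$ is bounded by a multiple of $\delta$. Evaluating at $\ol g^kb$ proves the claim.

Choose $k\ge1$ with $\delta(\ol g^kb)-\deg b\ge k\delta_\infty/2$, and apply Lemma~\ref{shilovlem}(ii) to $f=\ol g^kb$. The resulting seminorm $e^{-w}$ does not vanish at $b$, so it extends to $B[1/b]$ and still satisfies $(J_a)$. By Lemma~\ref{kernellem}, $w$ is a valuation on $\calK$ with $A_w(\ol\theta)\le a$. It is trivial on $E_0$, and hence on $E$. Moreover,
$$-kw(\ol g)=\delta(\ol g^kb)+w(b)\ge\delta(\ol g^kb)-\deg b,$$
so $w(\ol g)\le-\delta_\infty/2$.

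\subsubsection{End of the proof}
Apply Proposition~\ref{gapprop} to $w$, $\ol g$ and the number $a+1$. We obtain Abhyankar valuations $w_0,w_1$ trivial on $E_1$, and hence on $E$. Applying the inequality of the proposition to the powers of $f\in B$, we find that $\lvert w_0(f)-w_1(f)\rvert\le\eta\delta(f)$. Take $f=\ol g^lb$, divide by $l$ and let $l\to\infty$. This gives $\lvert w_0(\ol g)-w_1(\ol g)\rvert\le\eta\delta_\infty$. Therefore
$$w_0(\ol g)\le w(\ol g)+\eta\delta_\infty<0\qquad\text{and}\qquad A_{w_0}(\ol\theta)\le0.$$
Since $g$ was arbitrary, $E$ is outward. This contradiction proves (3), and with it all three statements of \S\ref{threesec}.

\section{Maximality loci}\label{maxsec}
In this section $k$ is a complete ground field of type (A), unless said otherwise. A subset of $\bfR^r$ is called {\em semilinear} if it is given by a Boolean combination of linear inequalities with rational coefficients and with constant terms in $v(k^\times)$.

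\subsection{The algebraic case}

\subsubsection{Witnesses}
Consider a frame over $k$, and let $K\supseteq k$ be an algebraically closed valued field of any rank. Let $\gamma=(\gamma_j)$ and $a$ lie in $v(K^\times)$, and write $K^\circ$ for the valuation ring. A {\em witness} for $(\gamma,a)$ over $K$ consists of:
\begin{itemize}
\item[(1)] Elements $h_1,\dots,h_d,y\in LK$ and an irreducible polynomial $F\in K^\circ[H,Y]$, monic in $Y$, with $F(h,y)=0$.
\item[(2)] Presentations $z_j=c_jP_j(h,y)/Q_j(h,y)$ and $\theta/\dlog h=c_0P_0(h,y)/Q_0(h,y)$, where $P_j,Q_j\in K^\circ[H,Y]$, $v(c_j)=\gamma_j$ for $j>0$, and $v(c_0)\le a$.
\item[(3)] A point of $(K^\circ)^{d+1}$ at which $F$ is not a unit, while $\partial F/\partial Y$ and all $H_j,P_j,Q_j$ are units.
\end{itemize}
Its {\em degree} is the maximal degree of these polynomials and of numerators and denominators expressing $h$ and $y$ in terms of $z$. The existence of a witness of a given degree is a first order condition.

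The scheme $\Spec K^\circ[H,Y]/(F)$ is \'etale over $K^\circ[H]$ at the reduction of the point in (3). The component of the closed fiber through it defines an Abhyankar valuation $\nu$ on $LK/K$, which the derivations $h_j\partial/\partial h_j$ do not decrease. Thus $\nu(z)=\gamma$, and $\nu(\theta/\dlog h')\le a$ for every differential basis $h'$.

\begin{lem}\label{witlem}
For any $C$ there is $D'$ with the following property. Let $x$ be a real valuation on the field of a frame of size $C$ over $k$, and let $A(x)\le a$. Then $(x(z),a)$ has a witness of degree at most $D'$ over some large field.
\end{lem}
\begin{proof}
By Proposition~\ref{approxprop}, Theorem~\ref{boundth} and Lemma~\ref{limitlem}, we can replace $x$ by a point of complexity at most $D$. It suffices to show that any sequence of such points $x_i$ has witnesses of bounded degree for almost all $i$.

Form the ordinary ultraproduct $x^*$ on $L^*/K^*$ as in the proof of Lemma~\ref{conelem}. It is Abhyankar and has the same value group as $K^*$. Choose units $h$ lifting a separating transcendence basis of the residue field. By \eqref{stabeq}, $x^*$ is unramified over $K^*(h)$. So its valuation ring is a localization of a standard \'etale algebra over the Gauss valuation ring, see \cite[\S9.4]{Tem}. Clearing denominators and specializing the residues of $(h,y)$ to a closed point, we obtain a witness for $(x^*(z),x^*(\theta/\dlog h))$ over $K^*$. It descends to almost all $i$, and $x_i(\theta/\dlog h)\le A(x_i)$.
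\end{proof}

\begin{theor}\label{algth}
Let $z$ be a chart of $L/k$, and let $\Sigma$ be the set of all $(x(z),a)$, where $x$ is a real valuation on $L$ with $A(x)\le a$. Then,

(i) $\Sigma$ is semilinear.

(ii) There are finitely many $d$-tuples in $L$ such that each element of $\Sigma$ comes from a valuation for which one of these tuples is monomial.
\end{theor}
\begin{proof}
By quantifier elimination, there is a semilinear condition $\calS$ such that, over any algebraically closed valued field $K\supseteq k$, a witness of degree at most $D'$ for $(\gamma,a)$ exists if and only if $(\gamma,a)$ satisfies $\calS$. By Lemma~\ref{witlem}, all elements of $\Sigma$ satisfy $\calS$. Conversely, a real solution of $\calS$ has a witness over a large field, and restricting the associated valuation to $L$ shows that it lies in $\Sigma$. This proves (i).

Now let $(\gamma,a)$ be a solution of $\calS$ in any divisible ordered extension of $v(k^\times)$, and let $\Gamma$ be the $\bfQ$-span of its coordinates and $v(k^\times)$. Let $K$ be the algebraic closure of $k(s)$, where $s$ is a monomial tuple whose values form a basis of $\Gamma/v(k^\times)$. A witness over $K$ gives a valuation on $LK$ that is Abhyankar over $k$, so its restriction $\nu$ to $L$ is Abhyankar.

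Choose $h$ adapted to $\nu$, and apply Lemma~\ref{speclem} to $z$, $h$ and $f=\theta/\dlog h$. Include $a-\nu(f)$ in $\Pi$ if it is non-zero. For each admissible $\ell$, we see that $\ell(\gamma,a)\in\Sigma$ comes from a valuation to which $h$ is adapted. In particular, $h$ is monomial for that valuation. The points $\ell(\gamma,a)$ form a semilinear set, defined by conditions that $(\gamma,a)$ itself satisfies. By the compactness theorem, finitely many such sets cover $\Sigma$.
\end{proof}

\subsection{The analytic case}

\subsubsection{K\"ahler seminorms}
Let $X$ be a compact quasi-smooth strictly $k$-analytic space of pure dimension $d$, and let $0\ne\phi\in\Gamma(\omega_X^{\otimes q})$. We use three facts from \cite[\S5.6, \S6.1, \S8.1]{Tem}. The function $\lVert\phi\rVert$ is upper semicontinuous. It is PL on any PL subspace, that is, on any finite union of skeletons of monomial charts. Its value at $x$ can be computed in the differentials of any dense subfield of $\mathcal H(x)$ containing $k$.

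In particular, for a chart of $L/k$ we have $\lVert\theta\rVert_x=e^{-A(x)}$ at the points of $(\Spec\calA)^{\rm an}$ with zero kernel. At all other points $\lVert\theta\rVert_x=0$.

\begin{theor}\label{maxth}
Let $f_1,\dots,f_r$ be invertible functions on $X$, let $\trop\colon X\to\bfR^r$ have the coordinates $-\log\lvert f_j\rvert$, and let $M_\phi$ be the maximality locus of $\lVert\phi\rVert$. Then,

(i) For any $s_0\in v(k^\times)$, the set
$$\left\{(\trop(x),s):\ x\in X,\ -\log\lVert\phi\rVert_x\le s\le s_0\right\}$$
is compact and semilinear. In particular, $\max\lVert\phi\rVert\in\lvert k^\times\rvert$.

(ii) There is a compact PL subspace $P\subseteq M_\phi$, defined over $\lvert k^\times\rvert$, with $\trop(P)=\trop(M_\phi)$.
\end{theor}
\begin{proof}
By Elkik's algebraization theorem \cite{Elk} and the Gerritzen--Grauert theorem, $X$ is a finite union of Weierstrass domains in spaces $(\Spec\calA)^{\rm an}$, where $\calA$ is the ring of a chart. On such a domain write $\phi=g\theta^{\otimes q}$. We only deal with points where $\lVert\phi\rVert$ is at least a fixed positive number. So we may approximate $g$ and the $f_j$ by non-zero elements of $\calA$ without changing anything. Add these elements, and the functions defining the domain, to the chart.

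The points under consideration are real valuations on $L$, and they satisfy $-\log\lVert\phi\rVert_x=x(g)+qA(x)$. Membership in the domain is a semilinear condition on $x(z)$. Hence the set in (i) is a finite union of linear images of semilinear subsets of the sets $\Sigma$. It is compact by semicontinuity.

Let $P$ be the set of those points of $M_\phi$ at which, in one of our domains, one of the tuples from Theorem~\ref{algth}(ii) is monomial. Then $\trop(P)=\trop(M_\phi)$ by that theorem. Each tuple defines a monomial chart on a dense Zariski open subset. This subset contains the part of $M_\phi$ in the domain, and the tuple is monomial exactly on the skeleton of the chart. So $P$ is compact, and it is a PL subspace because $\lVert\phi\rVert$ is PL on these skeletons.
\end{proof}

\subsubsection{Divisorial points}
A point $x\in X$ is {\em divisorial} if the residue field of $\mathcal H(x)$ has transcendence degree $d$ over that of $k$. Over a ground field that is not algebraically closed, we use the geometric K\"ahler seminorm of \cite[\S6.3]{Tem}, which is computed over the completed algebraic closure.

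\begin{cor}\label{divcor}
Let $k$ be any complete non-trivially valued field of residue characteristic $p$. Any compact strictly analytic domain that meets $M_\phi$ contains a divisorial point of $M_\phi$. In particular, divisorial points are dense in $M_\phi$.
\end{cor}
\begin{proof}
We may assume that $k$ is algebraically closed and replace $X$ by the domain. The non-empty PL subspace $P$ of Theorem~\ref{maxth} contains a point whose monomial parameters have absolute values in $\lvert k^\times\rvert$. Such a point is divisorial.
\end{proof}

\subsubsection{Integral pluricanonical forms}
We return to an algebraically closed $k$. The next result applies, for example, to the space of all $q$-canonical forms on a smooth proper variety.

\begin{cor}\label{latticecor}
Let $H\subseteq\Gamma(\omega_X^{\otimes q})$ be a finite-dimensional subspace with the norm $\max_X\lVert\ \rVert$. Then its unit ball is a finite free $k^\circ$-module, and the norm equals the maximum over a finite set of divisorial points.
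\end{cor}
\begin{proof}
Approximate a basis of $H$ as in the proof of Theorem~\ref{maxth}. The charts obtained for the various $\phi\in H$ then differ by one entry of bounded degree, so they give frames of bounded size. By Lemma~\ref{witlem}, the condition $\max\lVert\phi\rVert\ge\lvert c\rvert$ on $(\phi,c)$ is expressed by the existence of a witness of bounded degree. Hence the unit ball is a definable $k^\circ$-module.

By \cite[\S2.2]{HHM}, a definable submodule of $H$ is a direct sum of copies of $k$, $k^\circ$ and the maximal ideal $k^{\circ\circ}$. The first is excluded because we have a norm, and the last because the unit ball is given by a non-strict inequality. So the unit ball is a lattice. For a divisorial $x$, the forms with $\lVert\phi\rVert_x<1$ define a linear subspace of the reduction of this lattice. By Corollary~\ref{divcor} these subspaces intersect in zero, and hence so do finitely many of them.
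\end{proof}

\begin{rem}\label{openrem}
(i) We do not know whether one can take $P=M_\phi$. Our argument moves points outward, and it does not exclude non-Abhyankar points of $M_\phi$ that are limits of divisorial points of $M_\phi$ of growing complexity.

(ii) Over a discretely valued field of mixed characteristic, the weight function of \cite{MN} involves the log different over that field, see \cite[\S8.3]{Tem}. Our results concern the geometric K\"ahler seminorm and do not cover this function.
\end{rem}

\subsection{Jumping numbers}
We conclude with an application of the trivially valued case.

\begin{theor}\label{jumpth}
Let $Y$ be a normal variety over a field $K$ of characteristic $p$ with $[K:K^p]<\infty$. Let $\Delta$ be a $\bfQ$-divisor, not necessarily effective, such that $K_Y+\Delta$ is $\bfQ$-Cartier, and let $\mathfrak a,\mathfrak b$ be non-zero ideals. Set
$$c=\inf_E\frac{a_{Y,\Delta}(E)+\ord_E(\mathfrak b)}{\ord_E(\mathfrak a)},$$
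where $a_{Y,\Delta}$ is the log discrepancy and $E$ runs over the prime divisors over $Y$ with $\ord_E(\mathfrak a)>0$. If $c$ is finite, then the infimum is attained. In particular, $c$ is rational.
\end{theor}
\begin{proof}
We may assume that $Y$ is affine and that $f\theta^{\otimes q}$ generates $\calO(q(K_Y+\Delta))$. Then $a_{Y,\Delta}(E)=A(\ord_E)+\ord_E(f)/q$. Choose a chart that contains $f$ and generators of $\calO(Y)$, $\mathfrak a$ and $\mathfrak b$. By Theorem~\ref{boundth}, each $\ord_E$ in the infimum can be replaced by a point of bounded complexity with the same values on $z$ and no larger discrepancy.

These points realize finitely many collections of Lemma~\ref{conelem}. For each of them fix one family $x_\lambda$, and consider the $\lambda$ for which $x_\lambda$ has a center on $Y$. Subdivide this set into finitely many rational polyhedral cones on which the numerator and the denominator are linear, and discard the cones on which the denominator vanishes identically.

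If $\lambda$ is rational and has a positive denominator, then the restriction of $x_\lambda$ to $K(Y)$ is Abhyankar with rational values. So it is a multiple of some $\ord_E$, and the ratio for $E$ is at most the ratio at $\lambda$. By continuity, the numerator is at least $c$ times the denominator on all our cones. The infimum of the ratio on these cones is at most $c$, so it equals $c$ and is attained on an extremal ray. This ray is rational and gives the required divisor.
\end{proof}

\end{document}
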